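\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\omin}{\otimes_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Complex Hilbert space\\ from composition and continuous evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The derivation of the Born rule and the Schrödinger equation from the positive formalism takes the complex Hilbert space as an input. Here this input is derived, in finite dimensions, for convex operational theories whose systems compose by the tensor product. If continuous reversible evolution leaves only one state of each system stationary, every continuous interaction is generated by a Hamiltonian on complex Hilbert spaces. If it connects any two pure states, every system splits into quantum factors and an inert factor that is never entangled, and all Bell correlations are quantum. Up to the inert factors, which cannot be avoided, this proves the continuous version of a conjecture of Short for theories closed under composition. Finally, when all positive functionals are effects, standard quantum theory is equivalent to a single requirement: two identical systems can be exchanged by a continuous evolution. It is also equivalent to continuous reversibility together with self-duality.
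\end{abstract}

\section{Introduction}

Once states are known to be positive operators on a complex Hilbert space, little else in quantum theory is left to choose. Oeckl \cite{Oe19} has shown how the Born rule and the Schrödinger equation then follow from the notions of measurement, composition and causality that make up the positive formalism \cite{Oe16}. The Hilbert space enters that argument through the requirement that the space of states be an anti-lattice. But other ordered vector spaces are anti-lattices too, for instance those given by Lorentz cones of any dimension above two. The Hilbert space is therefore still assumed.

Reconstructions of quantum theory supply it by adding postulates to \emph{local tomography}, the rule that state spaces compose by the tensor product. Examples are a subspace axiom \cite{Ha,DaBr,MaMu}, purification with further axioms \cite{CDP}, and homogeneity of the cone of states \cite{BaWi,BUW}. The most economical results are recent. Nakahira \cite{Na} proved that purification alone suffices, and Ono and Umekawa \cite{OnUm} start from retrodiction. A conjecture of Short \cite{Mu,OQP}, also posed as a question in \cite{TMSM}, asks for much less. It says that a locally tomographic theory in which reversible transformations connect all pure states is a subtheory of quantum theory. For continuous transformations, the results I know of assume that the elementary state spaces are Euclidean balls \cite{TMSM,MMPA,KrMu}.

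In this note I make no assumption on the shape of the state spaces. The argument proceeds in four stages. Post-selection first turns an interaction of two systems into symmetries of each one (Section~\ref{sec:post}). These symmetries are forced to form complex matrix algebras, which yields Hilbert spaces and Hamiltonians (Theorem~\ref{thm:frame}). Adding continuous reversibility determines the cones of states, up to factors that never interact, and shows that all Bell correlations are quantum (Theorem~\ref{thm:rev}). This step needs neither purification nor the no-restriction hypothesis. Adding the latter hypothesis gives three characterizations of standard quantum theory (Theorem~\ref{thm:qt}). Two of them say nothing about pure states. The third replaces the homogeneity assumed in \cite{BUW} by self-duality, which homogeneity is shown there to imply.

Several ideas have precedents. Infinitesimal positivity constraints on interactions were used for balls in \cite{TMSM,MMPA}. Nakahira \cite{Na} exponentiates two-sided positive perturbations of the identity to cone automorphisms, as I do for Lemma~\ref{lem:slice}; he obtains the perturbations from purification. That composition can turn a Lie bracket into an associative product goes back to Grgin and Petersen \cite{GrPe}, see also \cite{Ka}; there an algebra of observables is assumed. The last section borrows entanglement distillation \cite{BBPSSW}, in the way it was applied to positive maps in \cite{MRW}, and the implementation of gates from entangled states \cite{CDKL}. I do not treat infinite dimensions, discrete dynamics, or a pair of systems that cannot be composed with anything further.

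\section{Systems and composition}

A \emph{theory} is a collection of systems. It contains a trivial system and, with $A$ and $B$, a composite $AB$. The case $B=A$ describes two copies. Each system has a finite-dimensional real vector space $\cb_A$ with a closed, pointed, generating convex cone $\cb_A^+$ of \emph{states}. It also has a convex cone of \emph{effects}. These are linear functionals, non-negative on states, that span the dual of $\cb_A$. One effect, $u_A$, describes discarding and is strictly positive on non-zero states. A state is \emph{normalized} if $u_A(b)=1$, and \emph{pure} if it also spans an extreme ray. A measurement is a finite family of effects with sum $u_A$. Composition obeys two rules.
\begin{itemize}
\item[(C1)] $\cb_{AB}=\cb_A\otimes\cb_B$ and $u_{AB}=u_A\otimes u_B$. Regrouping and reordering the factors preserves states and effects.
\item[(C2)] Products of states are states and products of effects are effects. If $b$ is a state of $AB$ and $f$ an effect of $B$, then $(\id\otimes f)b$ is a state of $A$.
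\end{itemize}

In the positive formalism, (C1) is the decomposition rule for boundary conditions and (C2) expresses that probes compose to probes. Effects are given there by an inner product, and $u_A=(\mathbf e,\cdot)$ with $\mathbf e$ the state of maximal uncertainty. We shall not need the inner product. We call a theory \emph{unrestricted} if every functional that is non-negative on states is an effect. This corresponds to the assumption in \cite{Oe19} that all positive generalized probes are probes. It is used only in Section~\ref{sec:qt}.

A linear map $T$ on $\cb_A$ is an \emph{operation} if $T\otimes\id_R$ maps states to states for every system $R$. Products, non-negative combinations and limits of operations are operations. The operations whose inverse is an operation form a closed subgroup of $\mathrm{GL}(\cb_A)$. Let $D_A$ be its identity component. Its Lie algebra is
\[
\f d_A=\{X\in\End(\cb_A): e^{tX}\text{ is an operation for all }t\in\R\}.
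\]
Let $G_A$ be the identity component of $\{T\in D_A: u_AT=u_A\}$. This is the compact connected group of continuous reversible \emph{time evolutions}. We call $A$
\begin{itemize}
\item \emph{ergodic} if $G_A$ fixes only one normalized state;
\item \emph{transitive} if $G_A$ acts transitively on the pure states (continuous reversibility);
\item \emph{exchangeable} if the swap $b\otimes c\mapsto c\otimes b$ belongs to $G_{AA}$;
\item \emph{readable} if any two distinct normalized states $b$ are separated by some probability $(u_A\otimes f)T(b\otimes c)$, where $c$ is a state and $f$ an effect of some system $R$, and $T\in G_{AR}$.
\end{itemize}
Readability says that a state can be determined by coupling the system to an apparatus and looking only at the apparatus. A theory has one of these properties if all its systems do. Averaging over $G_A$ shows that transitive systems are ergodic. A model might admit only a subgroup of $G_A$ as physical. If it has one of the properties with that subgroup, it has it in our sense.

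For a Hilbert space $\cH$ we write $\Herm(\cH)$ for the self-adjoint operators, $\Pos(\cH)$ for the positive ones, and $\Ad_Kb=KbK^\dagger$. The cone generated by the products of elements of cones $C_1$ and $C_2$ is $C_1\omin C_2$.

\section{Interaction and post-selection}
\label{sec:post}

Let $X\in\f d_{AB}$. Prepare $B$ in a state $c$, let $X$ act for a time $t$, and post-select $B$ with an effect $f$ such that $f(c)=1$. By (C2) the resulting map
\[
\Lambda(t)\,b=(\id\otimes f)\,e^{tX}(b\otimes c)
\]
is an operation on $A$ for every real $t$. We have $\Lambda(t)=\id+tX_{f,c}+O(t^2)$, where $X_{f,c}\,b=(\id\otimes f)X(b\otimes c)$. Repeating the procedure with fresh copies of $B$ gives $\Lambda(t/k)^k\to e^{tX_{f,c}}$ as $k\to\infty$. Hence $X_{f,c}\in\f d_A$. (In quantum theory this generator involves a weak value of $B$.)

Up to scaling, $f(c)=1$ holds for every non-zero effect and every interior state. By linearity, $X_{f,c}\in\f d_A$ for all functionals $f$ and all vectors $c$. That is, $X\in\f d_A\otimes\End(\cb_B)$. Exchanging $A$ and $B$ gives the second inclusion of the following lemma. The first holds by definition.

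\begin{lemma}\label{lem:slice}
In any theory,
$\f d_A\otimes\id+\id\otimes\f d_B\subseteq\f d_{AB}\subseteq\f d_A\otimes\f d_B$.
\end{lemma}

To use this we need $\f d_A$ to be reductive. We start with an observation.
\begin{itemize}
\item[($*$)] If $X\in\f d_A$ annihilates an interior state $\mu$, then $X$ is diagonalizable over $\C$ with imaginary spectrum.
\end{itemize}
Indeed, $e^{tX}$ preserves the bounded neighbourhood $\{b:-\mu\le b\le\mu\}$ of zero, so it is bounded in $t$.

Let $\f r$ be the solvable radical of $\f d_A$. We use two standard facts about linear Lie algebras in characteristic zero. A joint eigenspace of an ideal is invariant under the whole algebra \cite[Lemma~9.13]{FuHa}. The elements of $[\f d_A,\f r]$ are nilpotent \cite[Ch.~I, \S5.3]{Bo}.

Choose a chain $0=\f r_0\subset\dots\subset\f r_m=\f r$, each term an ideal of codimension one in the next. We show inductively that $\f r_j$ has a real joint eigenspace $W_j$ containing a non-zero state. Take $X\in\f r_{j+1}\setminus\f r_j$. It preserves $W_j$. For large $s$, the invertible map $(s-X)^{-1}=\int_0^\infty e^{-st}e^{tX}\,\mathrm dt$ therefore preserves the cone $W_j\cap\cb_A^+$. By Brouwer's fixed point theorem it has an eigenvector in that cone. This is an eigenvector of $X$, which completes the induction.

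The space $W=W_m$ is invariant under $\f d_A$. It contains an interior state $\mu_A$ in each of two cases. If $A$ is ergodic, averaging over $G_A$ shows that $W$ contains the stationary state. This state is interior, since it is also the average of an interior state. If $A$ is exchangeable, note that $W\otimes\cb_A$ is invariant under $\f d_{AA}$ by Lemma~\ref{lem:slice}. It is then invariant under the swap, so $W=\cb_A$.

In both cases $\f r=\R\,\id\oplus\f z_A$ with $\f z_A\mu_A=0$. By ($*$) all elements of $\f r$ are diagonalizable. Those of $[\f d_A,\f r]\subseteq\f r$ are also nilpotent, so they vanish. Thus $\f r$ is the center, and $\f d_A$ is reductive.

Write $\f l_A\subseteq\End(\cb_A^\C)$ for the complexification of $\f d_A$, and $\f c_A=\C\,\id\oplus\f z_A^\C$ for its center. Elements of $\f z_A$ are real with imaginary spectrum, hence traceless. Suppose $P=a\,\id+Z\in\f c_A$ is idempotent, with $Z\in\f z_A^\C$. From $P\mu_A=a\mu_A$ we get $a\in\{0,1\}$. From $\tr P=a\dim\cb_A$ we then get $P=0$ or $P=\id$. A unital associative algebra contained in $\f c_A$ is spanned by idempotents, because its elements are diagonalizable. We have shown the following.

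\begin{lemma}\label{lem:red}
If $A$ is ergodic or exchangeable, $\f l_A$ is the direct sum of $\f c_A=\C\,\id\oplus\f z_A^\C$ and of simple ideals. Here $\f z_A$ annihilates an interior state $\mu_A$. The only unital associative algebra contained in $\f c_A$ is $\C\,\id$.
\end{lemma}

\section{Complex Hilbert spaces}

Throughout this section the theory is ergodic or exchangeable. We call a simple ideal $\f s$ of $\f l_A$ and a simple ideal $\f t$ of $\f l_B$ \emph{coupled}, $\f s\sim\f t$, if $\f s\otimes\f t\subseteq\f l_{AB}$. Our first claim is that couplings account for all interactions:
\begin{equation}\label{eq:lab}
\f l_{AB}=(\f l_A\otimes\id+\id\otimes\f l_B)\oplus\bigoplus_{\f s\sim\f t}\f s\otimes\f t .
\end{equation}

By Lemma~\ref{lem:slice}, $\f l_{AB}$ is a submodule of $\f l_A\otimes\f l_B$ under the adjoint action of $\f l_A\oplus\f l_B$. It is thus the sum of its intersections with the isotypic components $\f s\otimes\f t$, $\f s\otimes\f c_B$, $\f c_A\otimes\f t$ and $\f c_A\otimes\f c_B$.

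The component $\f s\otimes\f t$ is irreducible, so it is contained in $\f l_{AB}$ or meets it in zero.

The intersection with $\f s\otimes\f c_B$ has the form $\f s\otimes Z$ with $\id\in Z\subseteq\f c_B$. For $z,z'\in Z$ and $x,x'\in\f s$ we have $[x\otimes z,x'\otimes z']=[x,x']\otimes zz'$. So $zz'$ lies in $\f l_B$, is central there, and belongs to $Z$. Lemma~\ref{lem:red} gives $Z=\C\,\id$. The same applies to $\f c_A\otimes\f t$.

For the last component, subtract local terms and take real and imaginary parts. It then suffices to consider $X\in\f d_{AB}\cap(\f z_A\otimes\f z_B)$. Simultaneous diagonalization shows that $X$ has real spectrum. It also annihilates $\mu_A\otimes\mu_B$. This state is interior, because small multiples of any product state can be added to it or subtracted from it. By ($*$), $X=0$. This proves \eqref{eq:lab}.

\paragraph{Matrix algebras.}
Fix a simple ideal $\f t$ of $\f l_B$. By \eqref{eq:lab},
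\[
\cM_A(\f t):=\{x\in\End(\cb_A^\C):x\otimes\f t\subseteq\f l_{AB}\}=\C\,\id\oplus\bigoplus_{\f s\sim\f t}\f s .
\]
This space is closed under commutators. It is also closed under squares, since $[\f t,\f t]=\f t$ and
\begin{equation}
[x\otimes y,\,x\otimes y']=x^2\otimes[y,y'] .
\end{equation}
It is therefore an associative algebra. By Weyl's theorem it acts completely reducibly, so it is semisimple. Its center is $\C\,\id$, so it is isomorphic to a matrix algebra $M_n(\C)$. In particular, \emph{at most one simple ideal of $\f l_A$ is coupled to $\f t$}.

Call $\f s$ \emph{active} if it is coupled to an ideal of some system. Then $\C\,\id\oplus\f s\cong M_n(\C)$ with $n\ge2$. Complex conjugation permutes the simple ideals and preserves coupling. We claim that an active ideal differs from its conjugate.

Otherwise, the real elements of $\C\,\id\oplus\f s$ would form a unital subalgebra inside $\f d_A$, isomorphic to $M_n(\R)$ or $M_{n/2}(\mathbb H)$. Then $D_A$ would contain the compact connected subgroup $\mathrm{SO}(n)$ or $\mathrm{Sp}(n/2)$ of this algebra. The Haar average of either group is the zero element of the algebra. But $u_A$ is strictly positive on the average of an orbit of non-zero states. This contradiction is what excludes real and quaternionic Hilbert spaces.

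\paragraph{Sectors.}
Coupling is symmetric. It is also transitive. Let $\f s\sim\f t\sim\f q$, with ideals of $A$, $B$ and $R$ respectively. The associative algebra $\cM_{AR}(\f t)\subseteq\f l_{AR}$ contains $\f s\otimes\id$ and $\id\otimes\f q$. Hence it contains $\f s\otimes\f q$.

Coupling is thus an equivalence relation on the active ideals of all systems. Each class has at most one member in each system, and so differs from the conjugate class. We call a pair of conjugate classes a \emph{sector}, and we choose one class in each sector.

For a sector $\alpha$, let $\f s_A^\alpha$ be the member of the chosen class in $\f l_A$, or zero if there is none. Choose a Hilbert space $\cH_A^\alpha$ and an algebra isomorphism $\pi_\alpha:\End(\cH_A^\alpha)\to\C\,\id\oplus\f s_A^\alpha$. Put $\cH_A=\bigotimes_\alpha\cH_A^\alpha$; only finitely many factors differ from $\C$.

On $\Herm(\cH_A)^\C=\End(\cH_A)$, let $L_K$ be left multiplication by $K\in\End(\cH_A^\alpha)$. Its complex conjugate $\bar L_K$ is right multiplication by $K^\dagger$. The algebra of all linear maps on $\End(\cH_A)$ is the tensor product of these left and right multiplication algebras. Distinct ideals commute, so
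\[
L_K\mapsto\pi_\alpha(K),\qquad \bar L_K\mapsto\overline{\pi_\alpha(K)}
\]
defines a unital representation of it on $\cb_A^\C$. This representation respects conjugation. Hence $\cb_A$ is a module over the real matrix algebra $\End(\Herm(\cH_A))$, and so
\begin{equation}\label{eq:frame}
\cb_A\cong\bigotimes_\alpha\Herm(\cH_A^\alpha)\otimes N_A
\end{equation}
for a real vector space $N_A$, the \emph{inert factor}.

We call an isomorphism \eqref{eq:frame} a \emph{frame} if it turns each $\f s_A^\alpha$ into the left multiplications by traceless operators on $\cH_A^\alpha$. Choosing the other class in a sector amounts to transposing that factor in all frames.

The center and the inactive ideals commute with all active ideals, so they act on $N_A$ alone. Their real elements form a Lie algebra $\f n_A\subseteq\End(N_A)$. Thus
\begin{equation}\label{eq:d}
\f d_A=\Big\{\sum_\alpha(L_{K_\alpha}+\bar L_{K_\alpha})+Y\;:\;K_\alpha\in\End(\cH_A^\alpha),\ Y\in\f n_A\Big\}.
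\end{equation}
Every element of $D_A$ is therefore a product map $\bigotimes_\alpha\Ad_{g_\alpha}\otimes\, h$, and all invertible $g_\alpha$ occur. Taking limits, $\Ad_K$ is an operation for every $K\in\End(\cH_A^\alpha)$.

\paragraph{Composition.}
We can read off the simple ideals of $\f l_{AB}$ from \eqref{eq:lab}. A coupled pair gives the ideal $\f s\otimes\id+\id\otimes\f t+\f s\otimes\f t$, the traceless part of the tensor product of the two matrix algebras. An ideal of $A$ or $B$ with no partner in the other system remains an ideal.

Let $\hat{\f s}$ be the simple ideal containing $\f s\otimes\id$, and let $\f q$ be a simple ideal of any system $R$. Then $\hat{\f s}\sim\f q$ if and only if $\f s\otimes\id\otimes\f q\subseteq\f l_{ABR}$. By Lemma~\ref{lem:slice}, applied to $AR$ and $B$, this holds if and only if $\f s\sim\f q$. So $\hat{\f s}$ is active exactly when $\f s$ is, and then lies in the same class. The same holds for the ideals of $B$. Consequently the tensor product of two frames is a frame, with
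\begin{equation}\label{eq:comp}
\cH_{AB}^\alpha=\cH_A^\alpha\otimes\cH_B^\alpha,\quad N_{AB}=N_A\otimes N_B,\quad \f n_{AB}=\f n_A\otimes\id+\id\otimes\f n_B .
\end{equation}

\paragraph{Normalization.}
Now let the theory be ergodic. Write the elements of $G_A$ as $\bigotimes_\alpha\Ad_{g_\alpha}\otimes\, h$ with $\det g_\alpha=1$. Compactness gives $|\det h|=1$. All factors then have operator norm at least one, and the product of these norms is bounded. So the $g_\alpha$ that occur form a bounded group. After a change of frame they are unitary.

Let $\Pi$ be the average of $\bigotimes_\alpha\Ad_{U_\alpha}\otimes\,\id$ over all unitaries $U_\alpha$. It commutes with $G_A$, so $u_A\Pi$ is a non-zero invariant functional. By ergodicity all invariant functionals are multiples of $u_A$. Hence $u_A=\tr\otimes\, v_A$ for a functional $v_A$ on $N_A$.

Consider a generator in \eqref{eq:d}, taking each $K_\alpha$ traceless. It is annihilated by $u_A$ exactly when all $K_\alpha$ are anti-self-adjoint and $v_AY=0$. For a composite, write $Y=Y_A+Y_B$ using \eqref{eq:comp}. The condition $(v_A\otimes v_B)Y=0$ makes $v_AY_A$ a multiple of $v_A$. Moving a scalar from one term to the other, we obtain $v_AY_A=0$ and $v_BY_B=0$. This completes the proof of our first result.

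\begin{theorem}\label{thm:frame}
In an ergodic or exchangeable theory, every system has a frame \eqref{eq:frame}, in which $\f d_A$ is given by \eqref{eq:d}. Frames compose according to \eqref{eq:comp}. If the theory is ergodic, the frames can be chosen with $u_A=\tr\otimes\, v_A$. The generators of the time evolutions of $AB$ are then exactly the maps
\begin{equation}\label{eq:ham}
-\im\Big[\sum_\alpha H_\alpha,\ \cdot\ \Big]+Y_A+Y_B,\qquad H_\alpha\in\Herm(\cH_A^\alpha\otimes\cH_B^\alpha),
\end{equation}
where $Y_A\in\f n_A$ and $Y_B\in\f n_B$ satisfy $v_AY_A=0$ and $v_BY_B=0$.
\end{theorem}

Thus only the Hamiltonian term can couple two systems.

\section{Continuous reversibility}

Suppose next that the theory is transitive, and use frames with $u_A=\tr\otimes\, v_A$. Call $P=\bigotimes_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$, with unit vectors $\psi_\alpha\in\cH_A^\alpha$, an \emph{elementary projector}. Any two are related by an element of $D_A$. So the closed pointed cone
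\[
N_A^+=\{\nu\in N_A:P\otimes\nu\in\cb_A^+\}
\]
does not depend on $P$.

The pure states form one compact orbit, so their non-negative multiples form a closed set. This set is invariant under $D_A$, which permutes extreme rays. It is therefore also invariant under $\Ad_P\otimes\,\id$, a limit of elements of $D_A$. Pure states span $\cb_A$, so one of them has a non-zero image under this map. Hence some pure state has the form $P\otimes\nu$. As $G_A$ is transitive and consists of product maps, all pure states have this form, with varying $P$ and $\nu$.

For composites we use that a product of extreme elements is extreme. To see this, let $b,c$ be pure and $0\le x\le b\otimes c$. For each effect $f$ we have $0\le(\id\otimes f)x\le f(c)\,b$, so $(\id\otimes f)x\in\R b$. Effects span, so $x\in b\otimes\cb_B$. Likewise $x\in\cb_A\otimes c$, and hence $x\in\R\,b\otimes c$.

So $AB$ has a pure state $P\otimes\nu_A\otimes\nu_B$ with $\nu_A\in N_A^+$ and $\nu_B\in N_B^+$. By \eqref{eq:ham} and transitivity, all its pure states are of this form. By induction, every pure state of $A_1\cdots A_m$ can be written as
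\[
|\psi\rangle\langle\psi|\otimes\nu_1\otimes\dots\otimes\nu_m,\qquad \psi\in\cH_{A_1}\otimes\dots\otimes\cH_{A_m},
\]
with $\psi$ a unit vector, $\nu_i\in N_{A_i}^+$ and $v_{A_i}(\nu_i)=1$.

On such a state, an effect $f$ of $A_i$ acts through the operator $F\in\Herm(\cH_{A_i})$ defined by $f(\,\cdot\otimes\nu_i)=\tr(F\,\cdot)$. We show that $F$ is positive. Let $\Omega=\bigotimes_\alpha\sum_j|j\rangle|j\rangle$ be the product of maximally entangled vectors, one for each sector of $A_iA_i$. Then $|\Omega\rangle\langle\Omega|\otimes\nu_i\otimes\nu_i$ is a state. Conditioning on $f$ shows that $F^{\mathsf T}\otimes\nu_i$ is a state of $A_i$. The map $\id\otimes v_{A_i}$ sends all pure states, hence all states, to positive operators. So $F\ge0$.

The operators belonging to a measurement sum to the identity, since $u_{A_i}=\tr\otimes\, v_{A_i}$. Local measurements on a pure state therefore have quantum statistics. A general normalized state is a finite mixture of pure ones, which is reproduced by taking direct sums. Altogether we have the following.

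\begin{theorem}\label{thm:rev}
In a transitive theory there are sectors $\alpha_1,\dots,\alpha_k$ for each system $A$ such that
\[
\cb_A^+=\Pos(\cH_A^{\alpha_1})\omin\cdots\omin\Pos(\cH_A^{\alpha_k})\omin N_A^+ .
\]
The Hilbert spaces compose by the tensor product, and $N_{AB}^+=N_A^+\omin N_B^+$. For any number of parties, the outcome probabilities of any family of local measurements on a joint state are reproduced by local measurements on a finite-dimensional quantum state.
\end{theorem}

In particular, Tsirelson's bound follows from composition and continuous reversibility alone.

Neither the inert factors nor the sectors can be removed under these hypotheses. For the former, take any cone with a connected group acting transitively on its pure states. Let its copies compose by $\omin$, and admit all positive functionals as effects. This theory is transitive and entirely inert. For the latter, assign to each system a pair of Hilbert spaces. Admit those quantum states and effects that are separable across the pair. This theory is transitive, exchangeable and readable, and it has two sectors.

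\section{Quantum theory}
\label{sec:qt}

We call an unrestricted theory \emph{quantum} if each system admits an isomorphism $\cb_A\cong\Herm(\cH_A)$, with $\cH_A$ a complex Hilbert space, that takes $\cb_A^+$ to $\Pos(\cH_A)$ and $u_A$ to the trace. We also require that the tensor product of the isomorphisms for $A$ and $B$ have these properties for $AB$. Consider three conditions on an unrestricted theory.
\begin{itemize}
\item[(i)] It is exchangeable.
\item[(ii)] It is ergodic and readable.
\item[(iii)] It is transitive, and each cone $\cb_A^+$ is linearly isomorphic to its dual cone.
\end{itemize}
The second part of (iii) holds in the positive formalism whenever the inner product makes the cone self-dual. Quantum theory satisfies all three conditions, because unitary groups are connected and the swap is unitary. Conversely, each condition makes Theorem~\ref{thm:frame} applicable. We show that each also removes the inert factors, and then that at most one sector can exist.

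\paragraph{Inert factors.}
Under (i), the swap lies in $D_{AA}$. By \eqref{eq:comp} it acts on $N_A\otimes N_A$ as a product of two maps. This is possible only if $\dim N_A=1$.

Under (ii), \eqref{eq:ham} shows that $(u_A\otimes f)T(b\otimes c)$ depends on $b$ only through $(\id\otimes v_A)b$. If $\dim N_A>1$, the map $\id\otimes v_A$ has a non-zero kernel, contained in that of $u_A$. Adding a small element of this kernel to an interior normalized state gives two states that no apparatus separates. So $\dim N_A=1$.

Under (iii), Theorem~\ref{thm:rev} gives $\cb_{AA}^+=C_1\omin C_2$. Here $C_2=N_A^+$ belongs to the second copy, and $C_1$ collects all other factors. Let $V_i$ be the span of $C_i$. The extreme rays of $\cb_{AA}^+$ are the products of extreme rays, and they form a connected set. So the extreme rays of each $C_i$ form a connected set too. It follows that a linear map having all of them as eigendirections is a scalar.

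Let $X$ generate a one-parameter group of automorphisms of the cone $\cb_{AA}^+$. For extreme $c_i\in C_i$, the vector $e^{tX}(c_1\otimes c_2)$ is a product for all $t$. Therefore
\[
X(c_1\otimes c_2)\in c_1\otimes V_2+V_1\otimes c_2 .
\]
If a functional $\phi$ vanishes on $c_2$, then $X_{\phi,c_2}$ has every extreme $c_1$ as an eigenvector, so it is a scalar. Let $\ell$ be a functional on $\End(V_1)$ with $\ell(\id)=0$, and set $Y=(\ell\otimes\id)X$. Then $\phi(Yc_2)=0$ whenever $\phi(c_2)=0$, so $Y$ is a scalar as well. Thus $X\in\End(V_1)\otimes\id+\id\otimes\End(V_2)$. Every connected group of automorphisms of $\cb_{AA}^+$, or of its dual cone, consequently consists of product maps.

By (iii), such a group acts transitively on the extreme rays of the dual cone. One of these rays is a product of extreme functionals, by the argument given above for pure states. Hence all are products. Now we use the theorem of Aubrun, Lami, Palazuelos and Plávala \cite{ALPP}: for closed, pointed, generating cones in finite dimensions, the dual of $C_1\omin C_2$ equals $C_1^*\omin C_2^*$ only if $C_1$ or $C_2$ is simplicial. A simplicial cone whose extreme rays form a connected set is a half-line. Since $\dim V_1\ge\dim V_2=\dim N_A$, we get $\dim N_A=1$.

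In all three cases $\cb_A=\Herm(\cH_A)$. For an elementary projector $P$, the operation $\Ad_P$ sends $b$ to $\tr(Pb)P$. So $P$ or $-P$ is a state, and we fix the sign of the frame so that $P$ is. Since the cone is pointed,
\begin{equation}\label{eq:sandwich}
P\in\cb_A^+\quad\text{and}\quad\tr(Pb)\ge0\qquad\text{for all elementary $P$ and all $b\in\cb_A^+$.}
\end{equation}
Tensor products of such frames again satisfy \eqref{eq:sandwich}.

\paragraph{Sectors.}
Suppose there are two sectors $\alpha\neq\beta$. Passing to a composite, we find a system $A$ in which both occur. Choose orthonormal bases in all $\cH_A^\gamma$. The first two basis vectors of $\cH_A^\alpha$ and of $\cH_A^\beta$ span two qubits. On them define
\[
w_s=1+s\Delta,\qquad\Delta=\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y+\sigma_z\otimes\sigma_z .
\]
We regard $w_s$ as an element of $\cb_A$ by extending it by zero and tensoring with the projector onto the first basis vector in all other sectors. Up to normalization, $w_1$ is the projector onto $|00\rangle+|11\rangle$. By \eqref{eq:sandwich}, $I=\{s:w_s\in\cb_A^+\}$ is a closed interval with $0\in I\subseteq[-1,1]$.

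Let $\Theta$ be compression onto the two qubits followed by the average of $\Ad_{U\otimes\bar U}$ over $U\in\mathrm{SU}(2)$. This is an operation, and its range is spanned by $w_0$ and $w_1$. By \eqref{eq:sandwich} it sends each state to a non-negative multiple of some $w_s$ with $s\in I$. Moreover,
\[
\tr(w_1b)=\tr(w_1\Theta b),\qquad\tr(w_1w_s)=4(1+3s).
\]
If $I\subseteq[-\frac13,\frac13]$, the functional $\tr(w_1\,\cdot)$ is thus non-negative on states. It is an effect because the theory is unrestricted. The operator $|\Omega\rangle\langle\Omega|$ is a state of $AA$ by \eqref{eq:sandwich}. Conditioning it on this effect yields the state $w_1^{\mathsf T}=w_1$. So $1\in I$, a contradiction.

Hence $I$ contains a point of modulus greater than $\frac13$. Transposition in sector $\beta$, followed by $\Ad_{\sigma_y}$ on that qubit, takes $w_s$ to $w_{-s}$. Changing the chosen class in $\beta$ if necessary, we may assume $s:=\max I>\frac13$.

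Now we distill. Take the state $w_s\otimes w_s$ of $AA$. In each of the sectors $\alpha$ and $\beta$, apply $\Ad_K$ with $K=|00\rangle\langle00|+|10\rangle\langle11|$ to the two copies of the qubit. Then discard the second copy of $A$. The result is a positive multiple of the entrywise square of $w_s$, namely
\[
(1+s^2)\,1+2s\,\sigma_z\otimes\sigma_z+2s^2(\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y).
\]
The map $\Theta$ sends each of the three terms of $\Delta$ to $\Delta/3$. So $s'\in I$, where
\[
s'=\frac{2s+4s^2}{3(1+s^2)},\qquad s'-s=\frac{s(1-s)(3s-1)}{3(1+s^2)} .
\]
Maximality of $s$ forces $s=1$.

With $k$ copies of $w_1$ we can thus prepare the vector $\sum_{j=1}^{2^k}|j\rangle|j\rangle$, entangled between $\alpha$ and $\beta$. Any operator on $\cH_A^\alpha\otimes\cH_A^\beta$ has the form $K=\sum_{j=1}^{2^k}K_j\otimes K_j'$ for large $k$. Adjoin the $k$ copies to $A$. Apply the Kraus operator $\sum_jK_j\otimes|1\rangle\langle j|$ in sector $\alpha$ and $\sum_jK_j'\otimes|1\rangle\langle j|$ in sector $\beta$. Then discard the copies. This realizes a positive multiple of $\Ad_K$ as an operation on $A$. So $\Ad_K\in D_A$ for every invertible $K$, including those that entangle the two sectors. This contradicts \eqref{eq:d}.

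There is therefore at most one sector. All rank-one projectors are now elementary, and \eqref{eq:sandwich} gives $\cb_A^+=\Pos(\cH_A)$. Finally, $u_A=\tr(\rho\,\cdot)$ with $\rho$ positive definite. Changing the frame by $\Ad_{\rho^{1/2}}$ makes $u_A$ the trace. By \eqref{eq:comp} and (C1), tensor products of these frames have the same properties. This proves the reconstruction.

\begin{theorem}\label{thm:qt}
For an unrestricted theory, each of the conditions (i), (ii) and (iii) is equivalent to the theory being quantum.
\end{theorem}

The two examples after Theorem~\ref{thm:rev} show that self-duality cannot be dropped from (iii), and that (i) and (ii) do not suffice for restricted theories.

The rules recovered in \cite{Oe19} now follow with no assumption of a Hilbert space. A second copy of $A$ is available as an ancilla, so the operations are exactly the completely positive maps. The non-selective ones have Kraus operators with $\sum_iK_i^\dagger K_i=\id$. A measurement is a family of positive operators $F_k$ with sum $\id$, and outcome $k$ has probability $\tr(F_kb)$ in the normalized state $b$. For $b=|\psi\rangle\langle\psi|$ and $F_k=|\eta_k\rangle\langle\eta_k|$ we obtain the Born rule,
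\begin{equation}
p(k)=|\langle\eta_k,\psi\rangle|^2 .
\end{equation}
By \eqref{eq:d} and preservation of the trace, every one-parameter group of time evolutions has a generator $-\im[H,\cdot\,]$ with $H$ self-adjoint. With a suitable choice of phase, a pure state then obeys the Schrödinger equation,
\begin{equation}
\im\,\frac{\mathrm d}{\mathrm dt}\psi(t)=H\psi(t) .
\end{equation}

\end{document}
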